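\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short proof of the $T1$ theorem for doubling weights]{A short proof of the weak to strong type $T1$ theorem for smooth Calder\'{o}n-Zygmund operators with doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexis, Sawyer and Uriarte-Tuero characterized the two weight norm inequality for a smooth Stein elliptic Calder\'{o}n-Zygmund operator and two doubling measures by a cube testing or cancellation condition, together with a weak type or dual indicator testing condition. We give a short self-contained proof. It uses one fixed dyadic grid, one estimate on a single cube, and the Carleson embedding and maximal theorems. It needs no good cubes, stopping times or absorption of the operator norm.

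The proof gives more: the classical Muckenhoupt condition and the two cube testing conditions already imply the norm inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short solution of the following problem. Precise assumptions on kernels and truncations are in Section \ref{prelim}.

\begin{problem}
Let $\sigma$ and $\omega$ be doubling measures on $\R^{n}$, and let $T^{\alpha}$ be a smooth $\alpha$-fractional Calder\'{o}n-Zygmund operator with kernel $K^{\alpha}$, $0\leq\alpha<n$. Estimate by testing conditions the best constant in
\begin{equation}
\Vert T_{\sigma}^{\alpha}f\Vert_{L^{2}(\omega)}\leq\mathfrak{N}_{T^{\alpha}}(\sigma,\omega)\Vert f\Vert_{L^{2}(\sigma)}. \label{strong}
\end{equation}
\end{problem}

Sawyer \cite{Saw} did this by testing both $T^{\alpha}$ and its adjoint on indicators of arbitrary subsets of cubes. Alexis, Sawyer and Uriarte-Tuero \cite{AlSaUr} then showed that one of these two conditions can be relaxed to ordinary cube testing. To state their result we need the cube testing, indicator / cube testing and Muckenhoupt constants,
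\begin{gather*}
\mathfrak{T}_{T^{\alpha}}(\sigma,\omega)^{2}\equiv\sup_{Q}\frac{1}{|Q|_{\sigma}}\int_{Q}|T_{\sigma}^{\alpha}\one_{Q}|^{2}d\omega,\qquad
\mathfrak{T}_{T^{\alpha}}^{\operatorname{ind}}(\sigma,\omega)^{2}\equiv\sup_{Q}\sup_{E\subset Q}\frac{1}{|Q|_{\sigma}}\int_{Q}|T_{\sigma}^{\alpha}\one_{E}|^{2}d\omega,\\
A_{2}^{\alpha}(\sigma,\omega)\equiv\sup_{Q}\frac{|Q|_{\sigma}|Q|_{\omega}}{\ell(Q)^{2(n-\alpha)}},
\end{gather*}
and Stein's cancellation constant $\mathfrak{A}_{K^{\alpha}}(\sigma,\omega)$, the least number such that for all $x_{0}\in\R^{n}$ and $0<\delta<N$,
\begin{equation}
\int_{B(x_{0},N)}\Big|\int_{\delta<|x-y|<N}K^{\alpha}(x,y)\,d\sigma(y)\Big|^{2}d\omega(x)\leq\mathfrak{A}_{K^{\alpha}}(\sigma,\omega)^{2}\,|B(x_{0},N)|_{\sigma}. \label{cancel}
\end{equation}
The testing and cancellation constants are normalized here to scale like the operator norm. The weak type norm $\mathfrak{N}_{T^{\alpha}}^{\operatorname{weak}}(\sigma,\omega)$ is defined by (\ref{strong}) with $L^{2,\infty}(\omega)$ on the left. Dual constants are obtained by exchanging the measures and using the kernel $K^{\alpha,\ast}(x,y)=K^{\alpha}(y,x)$.

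\begin{theorem}[{\cite{AlSaUr}}]\label{main}
Let $\sigma$ and $\omega$ be doubling, and let $T^{\alpha}$ be smooth and Stein elliptic. Then
\begin{align*}
\mathfrak{N}_{T^{\alpha}}(\sigma,\omega)
&\approx\mathfrak{T}_{T^{\alpha}}(\sigma,\omega)+\mathfrak{T}_{T^{\alpha,\ast}}^{\operatorname{ind}}(\omega,\sigma)
\approx\mathfrak{A}_{K^{\alpha}}(\sigma,\omega)+\mathfrak{T}_{T^{\alpha,\ast}}^{\operatorname{ind}}(\omega,\sigma)\\
&\approx\mathfrak{T}_{T^{\alpha}}(\sigma,\omega)+\mathfrak{N}_{T^{\alpha}}^{\operatorname{weak}}(\sigma,\omega)
\approx\mathfrak{A}_{K^{\alpha}}(\sigma,\omega)+\mathfrak{N}_{T^{\alpha}}^{\operatorname{weak}}(\sigma,\omega),
\end{align*}
and the same is true with $(T^{\alpha},\sigma,\omega)$ and $(T^{\alpha,\ast},\omega,\sigma)$ exchanged. In particular, the norm inequality holds exactly when any one of these sums is finite.
\end{theorem}

We obtain Theorem \ref{main} from a stronger inequality, in which only cubes are tested and no ellipticity is assumed.

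\begin{theorem}\label{T1}
Let $\sigma$ and $\omega$ be doubling, and let $T^{\alpha}$ be smooth. Then
\[
\mathfrak{N}_{T^{\alpha}}(\sigma,\omega)\lesssim\mathfrak{T}_{T^{\alpha}}(\sigma,\omega)+\mathfrak{T}_{T^{\alpha,\ast}}(\omega,\sigma)+\sqrt{A_{2}^{\alpha}(\sigma,\omega)}.
\]
\end{theorem}

\begin{remark}
A $T1$ theorem of this form was asserted in the original version of \cite{AlSaUr}, and was replaced by Theorem \ref{main} in the corrected version. Sawyer and Wick \cite{SaWi} list the case of general operators and doubling measures as open, and we know of no later proof. Recently Li, Shen, Volberg and Wick \cite{LiShVoWi} proved the $T1$ theorem for the vector Riesz transform and arbitrary measures. Their proof includes a reduction, for a class of scalar kernels, to polynomial testing and one-tailed Muckenhoupt conditions. That reduction uses good cubes and a matrix Carleson embedding theorem, and we do not need it.
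\end{remark}

\subsection{The method and its sources}

The proof in \cite{AlSaUr} uses random grids and corona decompositions of both functions. To pair a large Alpert wavelet with a small one, it moves the polynomial part of the large wavelet outside the operator. This polynomial uses up vanishing moments of the small wavelet, which therefore needs twice as many as the large one. That can be arranged in only one half of the bilinear form, and the other half requires a second argument based on indicator testing.

We move only a \emph{constant} outside the operator, namely the average of the large wavelet over the small cube. No moments are lost, so the two halves have the same proof. The constants add up to an ordinary paraproduct. What stays inside the operator decays geometrically in the ratio of side lengths (Lemma \ref{decay}), and a single estimate (Lemma \ref{one cube}) handles both pieces.

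Several ingredients are borrowed. Weighted Alpert projections are due to Rahm, Sawyer and Wick \cite{RaSaWi}, and the idea of defeating the growth of a doubling measure with many vanishing moments is Sawyer's \cite{Saw}. Subtracting a paraproduct goes back to David and Journ\'{e} \cite{DaJo}. We organize the sum by generations as in Figiel \cite{Fig} and Beylkin, Coifman and Rokhlin \cite{BeCoRo}; see \cite{MuPa} and \cite{GrHy} for versions with one measure other than Lebesgue measure. The commutator identity in the proof of Lemma \ref{one cube} has counterparts in \cite{AlSaUr} and \cite{LiShVoWi}. The lemmas of Section \ref{conclusion} are essentially known, see \cite[pages 210 and 306]{Ste}, \cite{Saw} and \cite{AlSaUr}. Apart from the two classical theorems in Subsection \ref{classical}, we prove everything that we use.

\section{Preliminaries}\label{prelim}

Cubes are half open, with sides parallel to the axes. A cube $Q$ has center $c_{Q}$, side length $\ell(Q)$ and concentric dilates $tQ$. We write
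\[
|Q|_{\mu}\equiv\mu(Q),\qquad E_{Q}^{\mu}f\equiv\frac{1}{|Q|_{\mu}}\int_{Q}f\,d\mu,\qquad d_{Q}(y)\equiv\operatorname{dist}(y,\partial Q).
\]
The measures $\sigma$ and $\omega$ are nonzero, locally finite and doubling, and $\mu$ denotes either of them. Thus $\mu(\R^{n})=\infty$, and there is an exponent $\theta$ with
\begin{equation}
|tQ|_{\mu}\leq Ct^{\theta}|Q|_{\mu},\qquad t\geq1. \label{doub}
\end{equation}
Implied constants depend only on $n$, $\alpha$ and the parameters in (\ref{doub})--(\ref{trunc}).

\subsection{Smooth fractional singular integrals and their truncations}

Fix an integer $\kappa\geq1$ with $\kappa>\theta+\alpha-n$. The only smoothness we need is
\begin{equation}
|\nabla_{x}^{j}K^{\alpha}(x,y)|+|\nabla_{y}^{j}K^{\alpha}(x,y)|\leq C|x-y|^{\alpha-n-j},\qquad x\neq y,\quad0\leq j\leq\kappa. \label{smooth}
\end{equation}
The kernel, which may be complex-valued, is \emph{Stein elliptic} if for some unit vector $\mathbf{u}_{0}$ and some $c>0$,
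\begin{equation}
|K^{\alpha}(x,x+t\mathbf{u}_{0})|\geq c|t|^{\alpha-n},\qquad x\in\R^{n},\quad t\neq0. \label{elliptic}
\end{equation}

As in \cite{AlSaUr}, the operator comes with truncated kernels $K_{\delta,R}^{\alpha}$, $0<\delta<R<\infty$, that satisfy (\ref{smooth}) uniformly. They are cut off at the scales $\delta$ and $R$, in the sense that
\begin{equation}
\big|K_{\delta,R}^{\alpha}(x,y)-K^{\alpha}(x,y)\one_{\{\delta<|x-y|<R\}}\big|\leq C\delta^{\alpha-n}\one_{\{|x-y|\leq C\delta\}}+CR^{\alpha-n}\one_{\{|x-y|\leq CR\}}, \label{trunc}
\end{equation}
as is the case for the usual smooth cutoffs. Here $T_{\sigma}^{\alpha}f(x)$ stands for $\int K_{\delta,R}^{\alpha}(x,y)f(y)\,d\sigma(y)$, and all norms and testing constants include a supremum over $\delta$ and $R$. A truncated kernel is bounded and vanishes for $|x-y|>CR$. So $T_{\sigma}^{\alpha}h$ is defined and locally bounded for every locally integrable $h$, including $h=\one$.

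\subsection{Consequences of doubling}

The next two facts are known, see e.g. \cite{Saw} and \cite[Lemmas 6 and 8]{SaSh}.

\begin{lemma}\label{doubling lemma}
For all cubes $Q$, all polynomials $p$ of degree less than $\kappa$, and all sufficiently small $\varepsilon>0$,
\begin{gather}
\sup_{Q}|p|+\ell(Q)\sup_{Q}|\nabla p|\lesssim E_{Q}^{\mu}|p|, \label{poly}\\
\int_{Q}d_{Q}^{-2\varepsilon}\,d\mu\lesssim\ell(Q)^{-2\varepsilon}|Q|_{\mu}. \label{thin}
\end{gather}
\end{lemma}

\begin{proof}
Scaling and equivalence of norms give $\ell(Q)\sup_{Q}|\nabla p|\lesssim\sup_{Q}|p|$. Hence $|p|\geq\frac{1}{2}\sup_{Q}|p|$ on a subcube of side length comparable to $\ell(Q)$, and (\ref{poly}) follows by doubling.

Let $B_{m}$ be the union of those $m^{th}$ generation dyadic descendants of $Q$ whose closures meet $\partial Q$. Each of these cubes has a grandchild whose closure misses $\partial Q$, and the grandchild carries a fixed fraction of its mass. So $|B_{m+2}|_{\mu}\leq(1-c)|B_{m}|_{\mu}$, and $|B_{m}|_{\mu}\lesssim2^{-\gamma m}|Q|_{\mu}$ for some $\gamma>0$. Since $d_{Q}\geq2^{-m-1}\ell(Q)$ on $B_{m}\setminus B_{m+1}$, we get (\ref{thin}) for $\varepsilon\leq\gamma/4$.
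\end{proof}

In particular $\mu$ charges neither points nor boundaries of cubes. From now on we fix
\[
0<\varepsilon<\min\{1,\kappa+n-\alpha-\theta\}
\]
so that (\ref{thin}) holds for both measures. If a function $u$ on $\R^{n}$ agrees on $Q$ with a polynomial of degree less than $\kappa$, then
\begin{equation}
|u(x)-u(y)|\lesssim\Big(\frac{|x-y|}{d_{Q}(y)}\Big)^{\varepsilon}\Big(|u(x)|+\sup_{Q}|u|\Big),\qquad x\in\R^{n},\quad y\in Q\setminus\partial Q. \label{holder}
\end{equation}
This is trivial if $|x-y|\geq d_{Q}(y)$. Otherwise $x\in Q$, and it follows from the gradient bound in (\ref{poly}), because $d_{Q}(y)\leq\ell(Q)$.

\subsection{Consequences of the Muckenhoupt condition}

For $r>0$ and a cube $Q$ put
\[
U_{r}h(x)\equiv r^{\alpha-n}\int_{|x-y|\leq r}|h(y)|\,d\sigma(y),\qquad
H_{Q}(x)\equiv\int_{Q}|x-y|^{\alpha-n}\Big(\frac{|x-y|}{d_{Q}(y)}\Big)^{\varepsilon}d\sigma(y).
\]

\begin{lemma}\label{Muck}
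We have $\Vert U_{r}h\Vert_{L^{2}(\omega)}\lesssim\sqrt{A_{2}^{\alpha}}\,\Vert h\Vert_{L^{2}(\sigma)}$ and $\Vert\one_{7Q}H_{Q}\Vert_{L^{2}(\omega)}\lesssim\sqrt{A_{2}^{\alpha}|Q|_{\sigma}}$.
\end{lemma}

\begin{proof}
If $\ell(P)=r$, then by Cauchy-Schwarz,
\[
\int_{P}(U_{r}h)^{2}d\omega\leq r^{2(\alpha-n)}|3P|_{\omega}|3P|_{\sigma}\int_{3P}|h|^{2}d\sigma\lesssim A_{2}^{\alpha}\int_{3P}|h|^{2}d\sigma.
\]
Summing over a tiling by such cubes $P$ gives the first bound. With $r_{m}=2^{-m}\operatorname{diam}(7Q)$ we have $H_{Q}\lesssim\sum_{m\geq0}r_{m}^{\varepsilon}\,U_{r_{m}}(\one_{Q}d_{Q}^{-\varepsilon})$ on $7Q$. So the second bound follows from the first and (\ref{thin}).
\end{proof}

\subsection{Weighted Alpert projections}

Let $\D$ be the standard dyadic grid, and $\D_{k}$ its cubes of side length $2^{-k}$. Let $V_{k}$ be the space of all functions that agree on each $Q\in\D_{k}$ with a polynomial of degree less than $\kappa$. For $f\in L_{\operatorname{loc}}^{2}(\mu)$, define $\mathbb{E}_{k}^{\mu}f\in V_{k}$ on each $Q\in\D_{k}$ as the orthogonal projection of $f$ onto these polynomials in $L^{2}(Q,\mu)$. Set
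\[
\triangle_{k}^{\mu}\equiv\mathbb{E}_{k+1}^{\mu}-\mathbb{E}_{k}^{\mu},\qquad\triangle_{J}^{\mu}f\equiv\one_{J}\triangle_{k}^{\mu}f\quad\text{for }J\in\D_{k}.
\]
Since $V_{k}\subset V_{k+1}$, the $\triangle_{J}^{\mu}$ are mutually orthogonal projections in $L^{2}(\mu)$. Also $\triangle_{J}^{\mu}f$ depends only on $\one_{J}f$, and vanishes if $f$ is a polynomial of degree less than $\kappa$ on $J$. Finally,
\begin{equation}
f=\sum_{J\in\D}\triangle_{J}^{\mu}f,\qquad f\in L^{2}(\mu). \label{expansion}
\end{equation}
It is enough to check this for continuous $f$ with compact support. Then $\mathbb{E}_{k}^{\mu}f\rightarrow f$ as $k\rightarrow\infty$ by uniform continuity. For $Q\in\D_{k}$, the bound $\Vert\one_{Q}\mathbb{E}_{k}^{\mu}f\Vert_{L^{2}(\mu)}^{2}\leq\Vert f\Vert_{L^{1}(\mu)}\sup_{Q}|\mathbb{E}_{k}^{\mu}f|$ and (\ref{poly}) give $\Vert\one_{Q}\mathbb{E}_{k}^{\mu}f\Vert_{L^{2}(\mu)}\lesssim\Vert f\Vert_{L^{1}(\mu)}|Q|_{\mu}^{-1/2}$. As $k\rightarrow-\infty$, at most $2^{n}$ cubes $Q$ meet the support of $f$ and their measures tend to infinity, so $\mathbb{E}_{k}^{\mu}f\rightarrow0$.

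\subsection{Two classical theorems}\label{classical}

The \emph{maximal theorem} for a doubling measure \cite[Chapter I]{Ste} says that $M_{\sigma}f(x)\equiv\sup_{Q\ni x}E_{Q}^{\sigma}|f|$ is bounded on $L^{2}(\sigma)$. The dyadic \emph{Carleson embedding theorem} (see e.g. \cite{NTV}) says that if $a_{J}\geq0$ and $\sum_{J\in\D:\,J\subset I}a_{J}\leq B|I|_{\sigma}$ for all $I\in\D$, then $\sum_{J\in\D}a_{J}|E_{J}^{\sigma}f|^{2}\leq4B\Vert f\Vert_{L^{2}(\sigma)}^{2}$.

\section{The One Cube Lemma}

Until the proof of Theorem \ref{T1} is complete, we fix one truncation and write $K$ for its kernel and $T$ for $T_{\sigma}^{\alpha}$. Put
\[
\mathfrak{K}\equiv\mathfrak{T}_{T^{\alpha}}(\sigma,\omega)+\sqrt{A_{2}^{\alpha}(\sigma,\omega)},\qquad
[h]_{J}\equiv\sup_{t\geq1}t^{-\varepsilon}E_{tJ}^{\sigma}|h|.
\]
The kernel estimates and the testing condition enter that proof only through the following lemma.

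\begin{lemma}[\textbf{One Cube Lemma}]\label{one cube}
If $J\in\D_{k}$ and $h\in V_{k+1}$, then
\[
\sum_{L\in\D:\,L\subset J}\Vert\triangle_{L}^{\omega}Th\Vert_{L^{2}(\omega)}^{2}\lesssim\mathfrak{K}^{2}\,[h]_{J}^{2}\,|J|_{\sigma}.
\]
\end{lemma}

\begin{proof}
We may assume $[h]_{J}=1$. By Bessel's inequality it suffices to find a polynomial $p$ of degree less than $\kappa$ with $\Vert\one_{J}(Th-p)\Vert_{L^{2}(\omega)}\lesssim\mathfrak{K}\sqrt{|J|_{\sigma}}$.

The function $\one_{3J}h$ is the sum of $6^{n}$ functions $v=\one_{Q}h$, where $Q\in\D_{k+1}$ and $Q\subset3J$. For each of them $J\subset7Q$, and $\sup|v|\lesssim E_{3J}^{\sigma}|h|\lesssim1$ by (\ref{poly}) and doubling. The identity
\[
Tv(x)=v(x)\,T\one_{Q}(x)+\int_{Q}K(x,y)\big(v(y)-v(x)\big)\,d\sigma(y)
\]
and (\ref{holder}) give $|Tv|\lesssim\one_{Q}|T\one_{Q}|+H_{Q}$. Cube testing and Lemma \ref{Muck} then yield
\[
\Vert\one_{J}T(\one_{3J}h)\Vert_{L^{2}(\omega)}\lesssim\mathfrak{K}\sqrt{|J|_{\sigma}}.
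\]

For $y\notin3J$, take the Taylor polynomial of degree $\kappa-1$ of $K(\cdot,y)$ at $c_{J}$, and let $p$ be its integral against $h(y)\,d\sigma(y)$ over $\R^{n}\setminus3J$. For $x\in J$, we use (\ref{smooth}) and then (\ref{doub}) on the shells $3^{m+1}J\setminus3^{m}J$ to get
\[
|T(\one_{\R^{n}\setminus3J}h)(x)-p(x)|\lesssim\int_{\R^{n}\setminus3J}\frac{\ell(J)^{\kappa}\,|h(y)|}{|y-c_{J}|^{\kappa+n-\alpha}}\,d\sigma(y)
\lesssim\frac{|J|_{\sigma}}{\ell(J)^{n-\alpha}}\sum_{m\geq1}3^{-m(\kappa+n-\alpha-\theta-\varepsilon)}.
\]
The series converges by the choice of $\varepsilon$, and $\ell(J)^{\alpha-n}|J|_{\sigma}\sqrt{|J|_{\omega}}\leq\sqrt{A_{2}^{\alpha}|J|_{\sigma}}$.
\end{proof}

\section{Reduction of the proof to two forms}

We now prove Theorem \ref{T1}, assuming that its right hand side is finite. Taking real and imaginary parts, we may suppose that kernels and functions are real. Since $|Tf|\leq C_{\delta,R}\,U_{CR}f$, the operator $T$ is bounded, with a norm that may depend on the truncation. By (\ref{expansion}) it is therefore enough to estimate $\langle Tf,g\rangle_{\omega}$ when $f$ and $g$ have finite Alpert expansions. All rearrangements in this section are then of finite sums.

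Split the form according to side length:
\[
\langle Tf,g\rangle_{\omega}=\sum_{j\leq k}\langle T\triangle_{j}^{\sigma}f,\triangle_{k}^{\omega}g\rangle_{\omega}+\sum_{j>k}\langle T\triangle_{j}^{\sigma}f,\triangle_{k}^{\omega}g\rangle_{\omega}\equiv\mathsf{B}_{\operatorname{below}}(f,g)+\mathsf{B}_{\operatorname{above}}(f,g).
\]
We will show that for both $i=0$ and $i=1$,
\begin{equation}
\mathsf{B}^{i}(f,g)\equiv\sum_{s\geq i}\sum_{k\in\mathbb{Z}}\langle T\triangle_{k-s}^{\sigma}f,\triangle_{k}^{\omega}g\rangle_{\omega}\quad\text{satisfies}\quad|\mathsf{B}^{i}(f,g)|\lesssim\mathfrak{K}\,\Vert f\Vert_{L^{2}(\sigma)}\Vert g\Vert_{L^{2}(\omega)}. \label{goal}
\end{equation}
The below form is $\mathsf{B}^{0}(f,g)$. The above form is the form $\mathsf{B}^{1}(g,f)$ belonging to the adjoint of $T$, with the measures exchanged. So Theorem \ref{T1} follows from (\ref{goal}).

For $J\in\D_{k}$ and $s\geq0$, subtract a constant on all of $\R^{n}$ to define
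\[
h_{J,s}\equiv\triangle_{k-s}^{\sigma}f-E_{J}^{\sigma}\triangle_{k-s}^{\sigma}f\in V_{k+1}.
\]
The subtracted constants telescope. Since $\one_{J}\in V_{k}\subset V_{k+1}$, we have for both values of $i$,
\[
\sum_{s\geq i}E_{J}^{\sigma}\triangle_{k-s}^{\sigma}f=E_{J}^{\sigma}\,\mathbb{E}_{k+1-i}^{\sigma}f=E_{J}^{\sigma}f.
\]
Writing $\triangle_{k}^{\omega}g=\sum_{J\in\D_{k}}\triangle_{J}^{\omega}g$, we obtain
\begin{align*}
\mathsf{B}^{i}(f,g)&=\sum_{J\in\D}(E_{J}^{\sigma}f)\,\langle\triangle_{J}^{\omega}T\one,\triangle_{J}^{\omega}g\rangle_{\omega}+\sum_{s\geq i}\sum_{J\in\D}\langle\triangle_{J}^{\omega}Th_{J,s},\triangle_{J}^{\omega}g\rangle_{\omega}\\
&\equiv\mathsf{B}_{\operatorname{paraproduct}}(f,g)+\mathsf{B}_{\operatorname{remainder}}^{i}(f,g).
\end{align*}
The following diagram shows the entire decomposition.
\[
\fbox{$
\begin{array}{ccc}
\langle Tf,g\rangle_{\omega} & & \\
\downarrow & & \\
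\mathsf{B}_{\operatorname{below}}(f,g) & + & \mathsf{B}_{\operatorname{above}}(f,g)\ \ [\text{duality}]\\
\downarrow & & \\
\mathsf{B}_{\operatorname{paraproduct}}(f,g) & + & \mathsf{B}_{\operatorname{remainder}}^{0}(f,g)
\end{array}
$}
\]

\section{The paraproduct and remainder forms}

\subsection{The paraproduct form}

The constant function $\one$ lies in every $V_{k}$, and $[\one]_{J}=1$. So by Lemma \ref{one cube} the numbers $a_{J}=\Vert\triangle_{J}^{\omega}T\one\Vert_{L^{2}(\omega)}^{2}$ satisfy the Carleson condition with $B\lesssim\mathfrak{K}^{2}$. Cauchy-Schwarz and the Carleson embedding theorem give
\begin{equation}
|\mathsf{B}_{\operatorname{paraproduct}}(f,g)|\leq\Big(\sum_{J\in\D}a_{J}|E_{J}^{\sigma}f|^{2}\Big)^{\frac{1}{2}}\Vert g\Vert_{L^{2}(\omega)}\lesssim\mathfrak{K}\,\Vert f\Vert_{L^{2}(\sigma)}\Vert g\Vert_{L^{2}(\omega)}. \label{para}
\end{equation}

\subsection{The remainder form}

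The decay in $s$ comes from a lemma that involves neither $T$ nor $\omega$.

\begin{lemma}\label{decay}
If $u\in V_{j+1}\cap L^{2}(\sigma)$ and $s\geq0$, then
\[
\sum_{J\in\D_{j+s}}[u-E_{J}^{\sigma}u]_{J}^{2}\,|J|_{\sigma}\lesssim2^{-2\varepsilon s}\Vert u\Vert_{L^{2}(\sigma)}^{2}.
\]
\end{lemma}

\begin{proof}
Fix $I\in\D_{j}$ and let $m_{I}=\inf_{I}M_{\sigma}u$. Applying (\ref{poly}) to the cubes of $\D_{j+1}$ in $3I$ gives $\sup_{3I}|u|\lesssim E_{3I}^{\sigma}|u|\leq m_{I}$. Let $J\in\D_{j+s}$ with $J\subset I$, and let $t\geq1$. The cube $tJ$ is centered in $I$, so it either lies in $3I$ or contains $I$. In both cases $E_{tJ}^{\sigma}|u|\lesssim m_{I}$.

For $y\in I$ put $d(y)=d_{Q}(y)$, where $Q$ is the child of $I$ that contains $y$. Averaging (\ref{holder}) over $x\in tJ$ and $y\in J$ with respect to $\sigma$, we get
\[
E_{tJ}^{\sigma}|u-E_{J}^{\sigma}u|\lesssim\big(t\ell(J)\big)^{\varepsilon}\,m_{I}\,E_{J}^{\sigma}(d^{-\varepsilon}).
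\]
Hence $[u-E_{J}^{\sigma}u]_{J}^{2}\,|J|_{\sigma}\lesssim m_{I}^{2}\,\ell(J)^{2\varepsilon}\int_{J}d^{-2\varepsilon}d\sigma$ by Cauchy-Schwarz. Now sum over $J$, use $\ell(J)=2^{-s}\ell(I)$, and apply (\ref{thin}) to the children of $I$:
\[
\sum_{J\in\D_{j+s}:\,J\subset I}[u-E_{J}^{\sigma}u]_{J}^{2}\,|J|_{\sigma}\lesssim2^{-2\varepsilon s}m_{I}^{2}|I|_{\sigma}\leq2^{-2\varepsilon s}\int_{I}(M_{\sigma}u)^{2}d\sigma.
\]
Summing over $I\in\D_{j}$ and using the maximal theorem proves the lemma.
\end{proof}

We apply Lemma \ref{one cube} to $h_{J,s}$, keeping only the term $L=J$, and then Lemma \ref{decay} to each $u=\triangle_{j}^{\sigma}f$. This gives
\[
\sum_{J\in\D}\Vert\triangle_{J}^{\omega}Th_{J,s}\Vert_{L^{2}(\omega)}^{2}\lesssim\mathfrak{K}^{2}\sum_{j\in\mathbb{Z}}\sum_{J\in\D_{j+s}}[h_{J,s}]_{J}^{2}\,|J|_{\sigma}\lesssim\mathfrak{K}^{2}\,2^{-2\varepsilon s}\sum_{j\in\mathbb{Z}}\Vert\triangle_{j}^{\sigma}f\Vert_{L^{2}(\sigma)}^{2}=\mathfrak{K}^{2}\,2^{-2\varepsilon s}\Vert f\Vert_{L^{2}(\sigma)}^{2}.
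\]
By Cauchy-Schwarz in $J$,
\begin{equation}
|\mathsf{B}_{\operatorname{remainder}}^{i}(f,g)|\lesssim\mathfrak{K}\sum_{s\geq0}2^{-\varepsilon s}\Vert f\Vert_{L^{2}(\sigma)}\Vert g\Vert_{L^{2}(\omega)}\lesssim\mathfrak{K}\,\Vert f\Vert_{L^{2}(\sigma)}\Vert g\Vert_{L^{2}(\omega)}. \label{rem}
\end{equation}
Together (\ref{para}) and (\ref{rem}) prove (\ref{goal}), uniformly in the truncation. This completes the proof of Theorem \ref{T1}.

\section{Conclusion of the proof}\label{conclusion}

To deduce Theorem \ref{main}, we compare its constants with those of Theorem \ref{T1}. We omit the measures from the notation: constants of $T^{\alpha}$ refer to $(\sigma,\omega)$, and those of $T^{\alpha,\ast}$ to $(\omega,\sigma)$.

\begin{lemma}\label{dual}
If $K^{\alpha}$ is Stein elliptic, then
\[
\mathfrak{T}_{T^{\alpha,\ast}}+\sqrt{A_{2}^{\alpha}}\lesssim\mathfrak{T}_{T^{\alpha,\ast}}^{\operatorname{ind}}\leq2\,\mathfrak{N}_{T^{\alpha}}^{\operatorname{weak}}\leq2\,\mathfrak{N}_{T^{\alpha}}.
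\]
\end{lemma}

\begin{proof}
The last inequality is Chebyshev's. The middle one holds because, for $E\subset Q$ and $\Vert f\Vert_{L^{2}(\sigma)}=1$,
\[
\Big|\int f\,T_{\omega}^{\alpha,\ast}\one_{E}\,d\sigma\Big|\leq\int_{E}|T_{\sigma}^{\alpha}f|\,d\omega\leq\int_{0}^{\infty}\min\Big\{|Q|_{\omega},\frac{(\mathfrak{N}_{T^{\alpha}}^{\operatorname{weak}})^{2}}{\lambda^{2}}\Big\}\,d\lambda=2\,\mathfrak{N}_{T^{\alpha}}^{\operatorname{weak}}\sqrt{|Q|_{\omega}}.
\]
Clearly $\mathfrak{T}_{T^{\alpha,\ast}}\leq\mathfrak{T}_{T^{\alpha,\ast}}^{\operatorname{ind}}$, so it remains to bound $A_{2}^{\alpha}$.

Given $Q$, let $Q'=Q+\Lambda\ell(Q)\mathbf{u}_{0}$ with $\Lambda\geq2\sqrt{n}$, and put $b=K^{\alpha}(c_{Q},c_{Q'})$. Then $|b|\geq c(\Lambda\ell(Q))^{\alpha-n}$ by (\ref{elliptic}), and hence $|K^{\alpha}-b|\lesssim|b|/\Lambda$ on $Q\times Q'$ by (\ref{smooth}). Fix $\Lambda$, independently of $Q$, so that this difference is at most $|b|/4$. By (\ref{trunc}), $|K_{\delta,R}^{\alpha}-b|\leq|b|/2$ on $Q\times Q'$ when $\delta$ is small and $R$ is large. For such a truncation, $|T_{\omega}^{\alpha,\ast}\one_{Q}|\geq\frac{1}{2}|b|\,|Q|_{\omega}$ on $Q'$. Both cubes lie in $(2\Lambda+1)Q$, so
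\[
\ell(Q)^{2(\alpha-n)}|Q|_{\omega}^{2}\,|Q'|_{\sigma}\lesssim\big(\mathfrak{T}_{T^{\alpha,\ast}}^{\operatorname{ind}}\big)^{2}\,|(2\Lambda+1)Q|_{\omega}.
\]
Doubling gives $|Q'|_{\sigma}\approx|Q|_{\sigma}$ and $|(2\Lambda+1)Q|_{\omega}\approx|Q|_{\omega}$, and the bound follows.
\end{proof}

\begin{lemma}\label{cancellation}
We have $\mathfrak{A}_{K^{\alpha}}\lesssim\mathfrak{N}_{T^{\alpha}}+\sqrt{A_{2}^{\alpha}}$ and $\mathfrak{T}_{T^{\alpha}}\lesssim\mathfrak{A}_{K^{\alpha}}+\sqrt{A_{2}^{\alpha}}$.
\end{lemma}

\begin{proof}
Let $S_{\delta,R}h(x)=\int_{\delta<|x-y|<R}K^{\alpha}(x,y)h(y)\,d\sigma(y)$, which is zero if $\delta\geq R$. For $\delta<R$, (\ref{trunc}) and Lemma \ref{Muck} show that $S_{\delta,R}$ differs from the corresponding truncation of $T_{\sigma}^{\alpha}$ by an operator of norm at most $C\sqrt{A_{2}^{\alpha}}$. On $B(x_{0},N)$ we have $S_{\delta,N}\one=S_{\delta,N}\one_{B(x_{0},2N)}$, so the first inequality follows by doubling.

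For the second it is enough to bound $S_{\delta,R}\one_{Q}$ on $Q$. Put $N=\min\{R,\ell(Q)\}$, and let $P$ run over the $3^{n}$ translates of $Q$ that tile $3Q$. For $x\in Q$, the integrands defining $S_{\delta,R}\one_{Q}(x)$ and $S_{\delta,N}\one(x)$ can differ only if $y\in3Q\setminus Q$, or if $y\in Q$ and $|x-y|\geq\ell(Q)$. In either case $|x-y|\geq d_{P}(y)$ for the cube $P$ containing $y$. Therefore
\[
|S_{\delta,R}\one_{Q}|\leq|S_{\delta,N}\one|+C\sum_{P}H_{P}\qquad\text{on }Q.
\]
The balls of radius $N$ about a maximal $N$-separated subset of $Q$ cover $Q$, lie in $3Q$ and have bounded overlap. So (\ref{cancel}) gives $\int_{Q}|S_{\delta,N}\one|^{2}d\omega\lesssim\mathfrak{A}_{K^{\alpha}}^{2}|3Q|_{\sigma}$, while Lemma \ref{Muck} gives $\int_{Q}H_{P}^{2}\,d\omega\lesssim A_{2}^{\alpha}|3Q|_{\sigma}$. Since $|3Q|_{\sigma}\lesssim|Q|_{\sigma}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
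Let $X$ be either $\mathfrak{T}_{T^{\alpha}}$ or $\mathfrak{A}_{K^{\alpha}}$, and let $Y$ be either $\mathfrak{T}_{T^{\alpha,\ast}}^{\operatorname{ind}}$ or $\mathfrak{N}_{T^{\alpha}}^{\operatorname{weak}}$. Theorem \ref{T1} and Lemmas \ref{dual} and \ref{cancellation} give
\[
\mathfrak{N}_{T^{\alpha}}\lesssim\mathfrak{T}_{T^{\alpha}}+\mathfrak{T}_{T^{\alpha,\ast}}+\sqrt{A_{2}^{\alpha}}\lesssim X+Y\lesssim\mathfrak{N}_{T^{\alpha}}+\sqrt{A_{2}^{\alpha}}\lesssim\mathfrak{N}_{T^{\alpha}}.
\]
These are the four equivalences. The kernel $K^{\alpha,\ast}$ also satisfies (\ref{smooth})--(\ref{trunc}), and $\mathfrak{N}_{T^{\alpha,\ast}}=\mathfrak{N}_{T^{\alpha}}$, so the dual equivalences hold as well.
\end{proof}

\end{document}
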